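\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage{physics}
\usepackage{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\allowdisplaybreaks[1]

\begin{document}

\title{Localizing quantum fields with optimal purity in one light-crossing time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how pure a strictly localized mode of a scalar field can be kept by walls of finite height, and show that this limit can be reached without building the walls adiabatically. Raising them along a front that moves at the speed of light takes essentially one light-crossing time. In any dimension, it leaves the trapped modes with a mixedness that is, up to polynomial factors, at most the probability of tunnelling through a wall. We also prove a lower bound on the mixedness that holds for every state, and hence for every preparation, however slow. For the low modes of box-like cavities and smooth wells, the two bounds have the same exponent.
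\end{abstract}

\maketitle

\section{Introduction}

A fully relativistic account of measurement in quantum field theory requires the probe to be a quantum field as well~\cite{FV}. To recover the particle detectors used in relativistic quantum information, one confines the probe field with an external potential and keeps a few of its modes~\cite{QFTPD,Harvest}. Such a mode should occupy a bounded region, start in a nearly pure state, and remain nearly pure until it is used.

These demands compete with each other. Ruep~\cite{Ruep} showed that every strictly local mode is mixed in a Reeh--Schlieder state, and that this sets a coupling threshold for entanglement harvesting. Grimmer, Torres and Mart\'in-Mart\'inez~\cite{Grimmer} found local modes of arbitrarily high purity, but these belong to a free field and nothing holds them in place. The normal modes of a trapped field are exactly pure in its ground state~\cite{Harvest}. However, they have compact support only if the walls are infinite, and the ground state still has to be prepared.

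Ragula, Torres, Schnetter and Mart\'in-Mart\'inez~\cite{Ragula} addressed the preparation directly. They simulated the growth of two walls in the vacuum of a massless field in $1+1$ dimensions, and saw the mixedness of a confined mode fall as the growth time $T$ increased. They concluded that slow growth makes it arbitrarily small. Their evidence is numerical and gives no rate. The adiabatic theorem of Drago and G\'erard~\cite{DG} does not settle the matter either: it needs a mass gap unless only the mass is varied, and a local mode is mixed even in the final ground state.

Faster methods are known for related problems. Shortcuts to adiabaticity exist for moving perfect mirrors~\cite{DelGrosso} and for homogeneous backgrounds~\cite{LM}. The work closest to ours is by Agarwal, Bhatt and Sondhi~\cite{ABS} (see also~\cite{Mitra}). They remove a uniform mass inside an existing perfect box along a superluminal front, and find that the region left behind approaches the ground state as the front's speed approaches that of light. We take the idea of the moving front from them. Our use of it rests on the old observation that the vacuum on a null plane does not depend on the mass~\cite{LKS}.

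Here we use a light front to create the cavity itself, and obtain three results. First, we give a closed formula, with a controlled error, for the excitation left in any mode. Second, we show that walls with tunnelling probability $e^{-2S}$ yield compactly supported modes with mixedness $e^{-2S}$, up to polynomial factors, in a time that does not grow with the purity demanded. This holds in any dimension, for massless fields, and for the fundamental mode, which was the most mixed one in Ref.~\cite{Ragula}. Third, we prove that no state keeps a mode of moderate frequency purer than this, again up to polynomial factors. Thus slow growth is not necessary for arbitrarily high purity, and with fixed walls it is not sufficient.

Section~\ref{sec:modes} defines the modes and their mixedness. Section~\ref{sec:front} introduces and solves the protocol, and Sec.~\ref{sec:upper} applies it to finite walls. The lower bound is proved in Sec.~\ref{sec:lower}, and we conclude in Sec.~\ref{sec:concl}. Three technical estimates are given in the appendices.

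\textit{Conventions.} Units are such that $\hbar$ and the speed of light equal one. Space has $n$ dimensions, $\bm x=(x_1,\bm x_\perp)$, and $K_R=[-R,R]^n$. For functions, $\norm{\cdot}$ and $\norm{\cdot}_1$ are the $L^2$ and $L^1$ norms, and a tilde is the unitary Fourier transform. We write $z_+=\max(z,0)$. The letter $C$ stands for positive constants that depend only on $n$.

\section{Localized modes and their mixedness}\label{sec:modes}

We consider a real field of mass $m\ge0$ that obeys
\begin{equation}
\mathcal D\hat\phi=0,\qquad \mathcal D=\partial_t^2-\nabla^2+m^2+U(t,\bm x),
\end{equation}
with $U\geq0$ bounded. In the notation of Ref.~\cite{Ragula}, $m^2+U=2V$. At early times $U=0$ and the field is in its vacuum. At late times $U=U_0(\bm x)$, and we write
\begin{equation}
A=-\nabla^2+m^2+U_0 .
\end{equation}
Space is $\mathbb R^n$, except when $n=1$ and $m=0$. In that case we follow Ref.~\cite{Ragula} and regulate the infrared with a large Dirichlet box, $|x|\le L/2$.

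A localized mode is specified by a real profile $f$ supported in $K_R$, with $\norm f=1$. Its quadratures are
\begin{equation}
\hat Q(t)=\int\dd^nx\,f\hat\phi,\qquad \hat P(t)=\int\dd^nx\,f\hat\pi ,
\end{equation}
where $\hat\pi=\partial_t\hat\phi$. Its symplectic eigenvalue is
\begin{equation}
\nu=2\sqrt{\operatorname{Var}\hat Q\,\operatorname{Var}\hat P-\operatorname{Cov}(\hat Q,\hat P)^2}\ \ge1 .
\end{equation}
A Gaussian state has purity $1/\nu$, so we call $\nu-1$ the mixedness.

Let $\hat a$ be any linear combination of $\hat Q$ and $\hat P$ with $[\hat a,\hat a^\dagger]=1$. Since $\nu$ is a symplectic invariant, it can be computed from the quadratures of $\hat a$. Bounding the geometric mean of their variances by the arithmetic mean gives
\begin{equation}\label{eq:nuN}
\nu-1\le 2\langle\hat a^\dagger\hat a\rangle .
\end{equation}

\section{Raising the walls along a light front}\label{sec:front}

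\subsection{The protocol}

Let $U_0\ge0$ and a cutoff $0\le\zeta\le1$ be supported in $K_{R'}$, with $\zeta=1$ on $K_R$. We take
\begin{equation}\label{eq:protocol}
U(t,\bm x)=\chi(t-x_1)\big[U_0(\bm x)+\kappa(t)\zeta(\bm x)\big].
\end{equation}
The function $\chi(\xi)$ is nondecreasing, vanishes for $\xi\le0$, and equals one for $\xi>w$. It describes a front of width $w\ge0$. The function $\kappa$ is nonincreasing, equals $\mu^2$ for $t\le R'+w$, and vanishes for $t\ge R'+w+\tau$. The front therefore leaves behind the cavity with its floor raised by $\mu^2$, and the floor is then lowered in a time $\tau$. The process starts at $t=-R'$ and lasts
\begin{equation}
T=2R'+w+\tau .
\end{equation}

Fix a profile $f\in H^2$ and a frequency $\omega>0$, and define
\begin{equation}
h=(A-\omega^2)f,\qquad \Omega=\sqrt{\omega^2+\mu^2}.
\end{equation}
The residual $h$ measures how far $f$ is from being a normal mode. Let $c(t)$ solve $\ddot c+(\omega^2+\kappa)c=0$, with $c=e^{-\ii\Omega t}/\sqrt{2\Omega}$ for $t\le R'+w$, and set
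\begin{equation}
\hat a(t)=\ii\big(c^*\hat P-\dot c^*\hat Q\big),\qquad N(t)=\langle\hat a^\dagger\hat a\rangle .
\end{equation}
Conservation of the Wronskian gives $[\hat a,\hat a^\dagger]=1$, so Eq.~\eqref{eq:nuN} applies. The quantity $|\dot c|^2+(\omega^2+\kappa)|c|^2$ starts at $\Omega$ and cannot increase, so
\begin{equation}\label{eq:cbound}
|c(t)|^2\le\Omega/\omega^2 .
\end{equation}

A small $N$ means that the mode is close to a known squeezed vacuum. If we want the ground state itself, we can lower the floor with a temporal quarter-wave layer~\cite{PPE}: we hold $\omega^2+\kappa=\Omega\omega$ for a time
\begin{equation}\label{eq:quarter}
\tau=\frac{\pi}{2\sqrt{\Omega\omega}} .
\end{equation}
This quarter period maps $\dot c/c=-\ii\Omega$ to $\dot c/c=-\ii\omega$. Afterwards $\hat a=(\omega\hat Q+\ii\hat P)/\sqrt{2\omega}$ up to a phase, and $N$ is the usual occupation number.

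\subsection{Excitation left by the front}

Let $\Delta=t+R'$ be the time elapsed since the start. For $n\ge2$ we put $\mathcal L=1$. For $n=1$ we put $\mathcal L=\ln(e+L/\Delta)$, where $L=1/m$ if $m>0$, and $L\ge4\Delta$ is the length of the box if $m=0$.

\begin{theorem}\label{thm:formula}
For all $\Delta\ge T$,
\begin{multline}\label{eq:error}
\big|\sqrt{N(t)}-\sqrt{N_0}\big|\le \frac{C}{\omega}\sqrt{\mathcal L\,\Omega\Delta\,(1+\mu^2\Delta^2)}\\
\times\Big(\Delta\norm h+\sqrt{w\Delta}\,\norm{(U_0+\mu^2)f}\Big),
\end{multline}
where
\begin{equation}\label{eq:N0}
N_0=\int\dd^np\,\Big(\frac{p_1}{\Omega}-1\Big)_{\!+}|\tilde f(\bm p)|^2 .
\end{equation}
In the box, the integral is replaced by its Riemann sum over $p_1=\Omega+2\pi j/L$, $j\ge1$.
\end{theorem}

A sharp front thus excites a normal mode only through those Fourier components whose wave number exceeds the mode's frequency. Raising the floor increases that frequency without changing the profile.

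To prove the theorem, set $\xi=t-x_1$ and consider $\Phi=\Theta(\xi)c(t)f(\bm x)$, with $\Theta$ the step function. Because the front is null, $\mathcal D\Phi$ contains no derivative of a delta function:
\begin{align}
\mathcal D\Phi&=2\delta(\xi)(\partial_t+\partial_1)(cf)+J,\label{eq:DPhi}\\
J&=\Theta(\xi)\,c\,\big[h-(1-\chi)(U_0+\kappa)f\big].
\end{align}
At time $t$ the front has passed $K_R$, so $\hat a(t)=\ii\int\dd^nx\,(\Phi^*\hat\pi-\dot\Phi^*\hat\phi)$. The same integral vanishes at early times, and its time derivative is $-\ii\int\dd^nx\,\hat\phi\,\mathcal D\Phi^*$. By causality, $\hat\phi$ equals the free field $\hat\phi_{\rm in}$ on $\xi\le0$. Hence\footnote{To justify this, smooth $\Theta$ within $\xi<0$, where the mode functions of $\hat\phi$ are smooth free waves, and remove the smoothing for each mode function.}
\begin{equation}\label{eq:split}
\hat a(t)=\hat b-\ii\hat X,\qquad \hat X=\int_{t'<t}\dd t'\dd^nx\,J^*\hat\phi ,
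\end{equation}
where, with $F(s,\bm x_\perp)=e^{-\ii\Omega s}f(s,\bm x_\perp)/\sqrt{2\Omega}$,
\begin{equation}
\hat b=-2\ii\int\dd s\,\dd^{n-1}x_\perp\,(\partial_sF^*)\,\hat\phi_{\rm in}\big|_{t=x_1=s}.
\end{equation}

On the front, a plane wave of momentum $\bm k$ and energy $E$ reduces to $e^{-\ii qs+\ii\bm k_\perp\cdot\bm x_\perp}$, with $q=E-k_1\ge0$. Integrating by parts in $s$, the coefficients $\alpha_{\bm k}$ and $\beta_{\bm k}$ of $\hat a_{\bm k}$ and $\hat a_{\bm k}^\dagger$ in $\hat b$ satisfy
\begin{align}
|\alpha_{\bm k}|^2&=\frac{q^2}{E\Omega}\,|\tilde f(\Omega-q,\bm k_\perp)|^2,\nonumber\\
|\beta_{\bm k}|^2&=\frac{q^2}{E\Omega}\,|\tilde f(\Omega+q,-\bm k_\perp)|^2.\label{eq:bogo}
\end{align}
Since $|\dd k_1|/E=\dd q/q$, we find $\langle\hat b^\dagger\hat b\rangle=\int\dd^nk\,|\beta_{\bm k}|^2=N_0$.

In the box, the $j$th mode function restricts on the front to a constant plus a wave $e^{-\ii qs}$, with $q=2\pi j/L$ and amplitude $(4\pi j)^{-1/2}$. The constant drops out because $\int\dd s\,\partial_sF^*=0$. This leaves $|\beta_j|^2=(2\pi/L)(q/\Omega)|\tilde f(\Omega+q)|^2$, as claimed.

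Appendix~\ref{app:energy} bounds the remainder by
\begin{equation}\label{eq:Xbound}
\langle\hat X^\dagger\hat X\rangle\le C\mathcal L\Delta(1+\mu^2\Delta^2)\Big(\int_{-R'}^t\dd t'\norm{J}\Big)^2 .
\end{equation}
Each point of space spends a time $w$ inside the front. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:cbound} therefore give
\begin{equation*}
\int_{-R'}^t\dd t'\norm J\le\frac{\sqrt\Omega}{\omega}\Big(\Delta\norm h+\sqrt{w\Delta}\norm{(U_0+\mu^2)f}\Big).
\end{equation*}
Applying Eq.~\eqref{eq:split} to the vacuum and using the triangle inequality proves Theorem~\ref{thm:formula}.

\subsection{Thick fronts in \texorpdfstring{$1+1$}{1+1} dimensions}\label{sec:thick}

In the setting of Ref.~\cite{Ragula}, $n=1$ and $m=0$, conformal invariance lets us smooth the front without paying the $w$ term in Eq.~\eqref{eq:error}. With $v=(t+x)/2$ we have $\partial_t^2-\partial_x^2=2\partial_\xi\partial_v$. Fix any $d>0$ and a smooth function $\gamma$ with $0\le\gamma'\le1$, $\gamma=0$ for $\xi\le-d$, and $\gamma=\xi$ for $\xi\ge d$. For any function $Y$, write $Y^\gamma(\xi,v)=Y(\gamma(\xi),v)$. We replace the $w=0$ protocol by
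\begin{equation}\label{eq:thick}
U=\gamma'(\xi)\,W^\gamma,\qquad W=U_0+\kappa\zeta .
\end{equation}
This potential vanishes for $t\le-R'-d$ and equals $U_0$ for $t\ge R'+d+\tau$. At such late times, Theorem~\ref{thm:formula} holds with $w=0$ and $\Delta=t+R'+d$.

The reason is the identity
\begin{equation}\label{eq:conformal}
(2\partial_\xi\partial_v+U)Y^\gamma=\gamma'\big[(2\partial_\xi\partial_v+W)Y\big]^\gamma .
\end{equation}
For $\Phi=\Theta(\xi+d)(cf)^\gamma$, it turns Eq.~\eqref{eq:DPhi} into $\mathcal D\Phi=2\delta(\xi+d)F'(v)+\gamma'J^\gamma$. The first term gives the same $N_0$ as before. Appendix~\ref{app:energy} shows that the second still obeys Eq.~\eqref{eq:Xbound}.

\section{Exponentially pure modes between finite walls}\label{sec:upper}

\subsection{Starting from the vacuum}

Let the wall profile $u(x)$ be even and nondecreasing in $|x|$, with $0\le u\le M^2$ and $MR\ge1$. We assume that $u$ is analytic on a strip $|\Im x|\le\epsilon$, with $|u|\le3M^2$ there. We take $R'=R+2/M$, a smooth $\zeta$ equal to one on $K_{R+1/M}$, and the cavity
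\begin{equation}\label{eq:cavity}
U_0(\bm x)=\zeta(\bm x)\sum_{i=1}^nu(x_i).
\end{equation}
Its walls have finite height and thickness, and the field outside is free. Their opacity at wave number $k$ is
\begin{equation}
S_k=\int_0^R\dd x\sqrt{(u-k^2)_+}\,,\qquad S=S_0,
\end{equation}
so that $e^{-2S_k}$ is the WKB tunnelling probability.

Let $\psi_1,\dots,\psi_n$ be real normalized eigenfunctions of $-\partial_x^2+u$ on $\mathbb R$, with eigenvalues $k_i^2$, and let $k=\max_ik_i$. Let $0\le\zeta_1\le1$ be a smooth cutoff that equals one for $|x|\le R-1/M$ and vanishes for $|x|\ge R$, with $|\zeta_1'|\le CM$ and $|\zeta_1''|\le CM^2$. We use the mode
\begin{equation}\label{eq:mode}
f=\prod_if_i(x_i),\quad f_i=\frac{\zeta_1\psi_i}{\norm{\zeta_1\psi_i}},\quad \omega^2=m^2+\sum_ik_i^2,
\end{equation}
and call it \emph{trapped} if $S_k\ge2+\ln(MR)$.

\begin{theorem}\label{thm:upper}
Build the cavity~\eqref{eq:cavity} with $\mu\ge2M+S/\epsilon$ and $0\le w\le Re^{-2S}$. Then, for every trapped mode and all $\Delta\ge T$,
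\begin{equation}\label{eq:upper}
\nu(t)-1\le2N(t)\le C\mathcal L\,(\Omega\Delta)^7e^{-2S_k}.
\end{equation}
For $n=1$ and $m=0$, the same bound holds after the process~\eqref{eq:thick}, for any thickness $d$.
\end{theorem}

One potential serves all trapped modes at once. The bound is polynomial in $\Delta$, so they stay nearly pure for an exponentially long time.

For the proof, Appendix~\ref{app:bound} shows that a trapped mode has $\omega\ge1/(4R)$ and
\begin{align}
\norm h&\le CM^2e^{-S_k},\label{eq:hbound}\\
|\tilde f_1(p)|&\le C\Big(\sqrt R\,e^{-\epsilon(p-2M)}+\frac{M^{3/2}e^{-S_k}}{p^2}\Big)\label{eq:ftbound}
\end{align}
for $p>0$. The transverse integrals in Eq.~\eqref{eq:N0} equal one. Put $p=\Omega+q$, and use $\epsilon(\Omega-2M)\ge S\ge S_k$ and $qe^{-\epsilon q}\le1/\epsilon$. This gives
\begin{equation*}
\frac q\Omega|\tilde f_1(\Omega+q)|^2\le Ce^{-2S_k}\Big(\frac{Re^{-\epsilon q}}{\epsilon\Omega}+\frac{M^3}{\Omega(\Omega+q)^3}\Big).
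\end{equation*}
The right side decreases with $q$, so its integral over $q>0$ also bounds the Riemann sum. Since $\epsilon\Omega\ge1$ and $\Omega\ge M\ge1/R$,
\begin{equation}\label{eq:N0bound}
N_0\le C\,\Omega R\,e^{-2S_k}.
\end{equation}
The last factor in Eq.~\eqref{eq:error} is at most $C\Delta\Omega^2e^{-S_k}$. Using $1/\omega\le4R\le2\Delta$, the square of the right side of Eq.~\eqref{eq:error} is at most $C\mathcal L(\Omega\Delta)^7e^{-2S_k}$. Together with Eqs.~\eqref{eq:N0bound} and~\eqref{eq:nuN}, this proves Theorem~\ref{thm:upper}.

\subsection{Starting from a thermal state}

The protocol also cools. By Eq.~\eqref{eq:bogo}, a trapped mode is filled from incoming waves with $q\approx\Omega$. Their energy is $E\ge q/2$, so they are nearly empty when $\Omega$ is far above the temperature.

To make this precise, let $n\ge3$ and let the initial state have inverse temperature $\beta$. Appendix~\ref{app:energy} shows that Eq.~\eqref{eq:Xbound} holds with $\mathcal L=1+\Delta/\beta$. The value of $\langle\hat b^\dagger\hat b\rangle$ increases by $\int\dd^nk\,(|\alpha_{\bm k}|^2+|\beta_{\bm k}|^2)/(e^{\beta E}-1)$. Because $q/(e^{\beta q/2}-1)\le(2/\beta)e^{-\beta q/4}$, this increase is at most
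\begin{equation}
\frac{2}{\beta\Omega}\Big(e^{-\beta\Omega/8}+\int_{\Omega/2}^\infty\dd p\,|\tilde f_1(p)|^2\Big).
\end{equation}
If $\mu\ge\max(4M+2S/\epsilon,\,16S/\beta)$, Eq.~\eqref{eq:ftbound} bounds this by $C\Omega Re^{-2S_k}$. With these values of $\mu$ and $\mathcal L$, Eq.~\eqref{eq:upper} holds at any initial temperature.

\section{The mixedness that no protocol removes}\label{sec:lower}

\subsection{A bound for all states}

A local mode can be arbitrarily pure at one instant~\cite{Grimmer}, so a general lower bound must refer to an interval of time. In this section the state is arbitrary. We only require the two-time second moments of $\hat Q$ and $\hat P$ to be finite and continuous. The walls need not be analytic or monotonic, and we extend the definition of $S$ by
\begin{equation}
S=\int_0^R\dd x\sqrt{\bar u(x)},\qquad \bar u(x)=\sup_{|x'|\le x}u(x').
\end{equation}

\begin{theorem}\label{thm:lower}
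Let $f$ be any profile supported in $K_R$, with $\langle f,Af\rangle\le\Lambda^2$ and $\Lambda\ge M$. Suppose that $U_0=u(x_1)+U_\perp(\bm x_\perp)$ on $K_{R+1/\Lambda}$, with $0\le u\le M^2$. Then, in every state and on every time interval of length $1/\Lambda$ during which $U=U_0$,
\begin{equation}\label{eq:lower}
\max_t\,\nu(t)-1\ \ge\ \frac{e^{-2S}}{C(\Lambda R)^4}.
\end{equation}
For a potential $0\le U_0\le M^2$ of any shape, with $MR\ge1$, the same holds with $S$ replaced by $4(MR+1)^{4/3}$.
\end{theorem}

The idea is that a mode that stays pure has a two-point function of rank one. Its commutator is then that of a single oscillator, which forces $f$ to be a normal mode. Finite walls, however, have no normal modes of compact support.

We put $\rho=R+1/\Lambda$ and $\eta=\max_t\sqrt{\nu^2-1}$. The Poincar\'e inequality gives $\Lambda R\ge\pi/2$, so $\rho\le2R$. We may assume $\eta\le1/5$, since otherwise Eq.~\eqref{eq:lower} is immediate.

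\emph{Step 1: the mode nearly stays on one ray.} Represent the state, purified if necessary, by a vector $\Psi$, and let $y(t)=(\hat Q(t)-\langle\hat Q(t)\rangle)\Psi$. Then $\langle y,\dot y\rangle=\operatorname{Cov}(\hat Q,\hat P)+\ii/2$, and so
\begin{equation}
\norm y^2\norm{\dot y}^2-|\langle y,\dot y\rangle|^2=(\nu^2-1)/4 .
\end{equation}
As in the geometric description of quantum evolution~\cite{AA}, we separate the phase of $y$ from its direction. Define $\theta$ by $\dot\theta=1/(2\norm y^2)$, and let $z=e^{-\ii\theta}y/\norm y$. Differentiating gives
\begin{equation}
\dot z=\frac{e^{-\ii\theta}}{\norm y}\Big(\dot y-\frac{\langle y,\dot y\rangle}{\norm y^2}\,y\Big),\quad \norm{\dot z}=\sqrt{\nu^2-1}\;\dot\theta .
\end{equation}
For $t'<t$ and $\vartheta=\theta(t)-\theta(t')$, it follows that $\norm{z(t)-z(t')}\le\eta\vartheta$.

The commutator does not depend on the state:
\begin{align}
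2\Im\langle y(t'),y(t)\rangle&=G(t-t'),\nonumber\\
G(t)&=\int\dd\sigma(\lambda)\,\frac{\sin\lambda t}{\lambda},
\end{align}
where $\sigma$ is the spectral measure of $\sqrt A$ associated with $f$. Since $\int\lambda^2\dd\sigma\le\Lambda^2$, we have $5t/6\le G(t)\le t$ for $0\le t\le1/\Lambda$. The bound on $z$ gives
\begin{equation}\label{eq:sine}
\left|\frac{G(t-t')}{2\norm{y(t)}\norm{y(t')}}-\sin\vartheta\right|\le\eta\vartheta .
\end{equation}
At $\vartheta=3\pi/2$ this would make $G$ negative, so $\theta$ grows by less than $3\pi/2$ over the whole interval. Hence there is a subinterval $I$, of length $1/(3\Lambda)$, on which it grows by at most $\pi/2$. There $\sin\vartheta-\eta\vartheta\ge2\vartheta/5$, and Eq.~\eqref{eq:sine} gives $\norm{y(t)}\norm{y(t')}\vartheta\le5|I|/4$.

Let $t_0$ maximize $\norm y$ on $I$, and let $y_\perp(t)$ be the part of $y(t)$ orthogonal to $z(t_0)$. With $\vartheta=|\theta(t)-\theta(t_0)|$, we obtain on $I$
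\begin{equation}\label{eq:yperp}
\norm{y_\perp(t)}^2\le\eta^2\vartheta^2\norm{y(t)}\norm{y(t_0)}\le\frac{5\pi}{8}\eta^2|I|\le\frac{\eta^2}{\Lambda}.
\end{equation}
This holds however strongly the state is squeezed.

\emph{Step 2: the spectrum of $f$ is narrow.} Put the origin of time at the centre of $I$. Let $b\ge0$ be a smooth even bump of fixed shape, scaled to have support in $I$ and unit integral. Consider
\begin{equation}
B=r_0b+r_1\dot b/\Lambda+r_2\ddot b/\Lambda^2 .
\end{equation}
The condition $\int\dd t\,B(t)\langle z(t_0),y(t)\rangle=0$ consists of two real linear equations, so some real unit vector $(r_0,r_1,r_2)$ satisfies it. The vector $Y=\int\dd t\,By$ is then orthogonal to $z(t_0)$, and only $y_\perp$ contributes to its inner product with $Y'=\int\dd t\,\dot By$. Using $\norm B_1\le C$, $\lVert\dot B\rVert_1\le C\Lambda$ and Eq.~\eqref{eq:yperp}, we get $|\langle Y,Y'\rangle|\le C\eta^2$. On the other hand, integration by parts gives
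\begin{equation}
2\Im\langle Y,Y'\rangle=-\int\dd\sigma(\lambda)\,\Big|\int\dd t\,B(t)e^{\ii\lambda t}\Big|^2 .
\end{equation}
In terms of $g=\int\dd t\,b(t)\cos(t\sqrt A)f$, these two facts say that
\begin{equation}\label{eq:narrow}
\norm{\Big(r_0-\frac{r_2A}{\Lambda^2}\Big)g}^2+\frac{r_1^2}{\Lambda^2}\langle g,Ag\rangle\le C\eta^2 .
\end{equation}

\emph{Step 3: finite walls leak.} By the finite speed of propagation, $g$ is supported in $K_\rho$, so $\langle g,Ag\rangle\ge(\pi/2\rho)^2\norm g^2$. Also $\norm{Ag}\le\lVert\ddot b\rVert_1\le C\Lambda^2$, and $\cos x\ge1-x^2/2$ gives $\norm g\ge\langle f,g\rangle\ge71/72$. Appendix~\ref{app:leak} shows that every $g\in H^2$ supported in $K_\rho$ satisfies
\begin{equation}\label{eq:leak}
\norm{(A-\lambda)g}\ge\frac{e^{-S}}{C\rho^2}\norm g\quad\text{for all real }\lambda .
\end{equation}
Equation~\eqref{eq:narrow} now yields $|r_1|\le C\eta\Lambda\rho$, $|r_2|\le C\eta(\Lambda\rho)^2e^S$ and $|r_0|\le C(\eta+|r_2|)$. Since $(r_0,r_1,r_2)$ is a unit vector, $1\le C\eta(\Lambda R)^2e^S$. Finally $\max_t\nu-1\ge\eta^2/3$, which proves Theorem~\ref{thm:lower}.

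The theorem covers the model of Ref.~\cite{Ragula}. Its potential is bounded and one-dimensional, and its sine profiles, extended by zero, have finite $\langle f,Af\rangle$. The floor~\eqref{eq:lower} does not depend on $T$. It may be very small, but $\nu$ cannot tend to one uniformly over such an interval as $T\to\infty$.

\subsection{The two bounds have the same exponent}

Fix $R$, $m$ and the quantum numbers of the mode~\eqref{eq:mode}, and let $M$ grow. We consider two families of walls.

The first is a smooth box of length $l<2R$,
\begin{equation}
u(x)=\frac{M^2}{1+e^{-M(x-l/2)}}+\frac{M^2}{1+e^{M(x+l/2)}} .
\end{equation}
Here $\epsilon=1/M$ and $S=M(R-l/2)+O(1)$, and we take $\mu=M(2+S)$. The min--max principle, with trial functions supported in $|x|\le l/4$, shows that $k$ stays bounded. Hence $S-S_k\le kR=O(1)$.

The second is the well $u=M^2\tanh^2(x/R)$. Here $\epsilon=\pi R/4$ and $S=MR\ln\cosh1$. We can take $\mu=3M$, so the temporary floor is comparable to the walls. Comparison with a harmonic oscillator gives $k^2=O(M/R)$, and then $S-S_k\le\int_0^R\dd x\min(k,k^2/\sqrt u)=O(\ln MR)$.

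In both cases, for large $M$, the mode is trapped and $\langle f,Af\rangle\le\omega^2+\norm h\le M^2$. Both theorems therefore apply, with $\Lambda=M$. On any fixed interval of time after the walls are complete,
\begin{equation}\label{eq:match}
\max_t\,\nu(t)-1=\exp\big[-2S+O(\ln MR)\big].
\end{equation}
No other state, and no other profile in $K_R$ with $\Lambda R$ polynomial in $MR$, improves the leading term $-2S$. With the choice~\eqref{eq:quarter} the mode is also this close to its ground state, and the duration of the whole process tends to $2R$.

\section{Conclusion}\label{sec:concl}

The purity that a strictly local mode can sustain is set by the opacity of its walls. A light front reaches this limit, up to polynomial factors, in one light-crossing time. For the fundamental mode of a one-dimensional massless box with $l$ close to $2R$, this means $\pi T/l\approx\pi$ at any target purity, whereas the adiabatic regime of Ref.~\cite{Ragula} is $\pi T/l\gg1$. Theorem~\ref{thm:upper} thus proves, with an exponential rate and in any dimension, that dynamically created cavities can supply arbitrarily pure local probes. Theorem~\ref{thm:lower} gives a quantitative counterpart to the obstruction of Ref.~\cite{Ruep}, without assuming the Reeh--Schlieder property.

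Some questions remain open. Outside the massless $(1+1)$-dimensional case, we have proved the exponential rate only for sharp or exponentially thin fronts. A thicker front adds a term linear in $w$ to our bound on $N$. Our matching bounds concern separable cavities, and for general shapes the lower bound is weaker. We have not shown that $2R$ is the shortest possible time. It would also be interesting to turn Eq.~\eqref{eq:match} into the optimal coupling threshold for entanglement harvesting with these probes.

\appendix

\section{Energy estimate for the remainder}\label{app:energy}

Let $Z$ solve $\mathcal DZ=J$ with vanishing Cauchy data at time $t$. Green's identity gives
\begin{equation}
\hat X=\int\dd^nx\,\big(Z^*\hat\pi-\dot Z^*\hat\phi\big)\Big|_{t'=-R'},
\end{equation}
and at that time $Z$ and $\dot Z$ are supported inside $K_{2\Delta}$. Define
\begin{equation}
\mathcal E=\lVert\dot Z\rVert^2+\norm{\nabla Z}^2+\langle Z,(m^2+U+\Delta^{-2})Z\rangle .
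\end{equation}
Its derivative is $2\Re\langle\dot Z,J+\Delta^{-2}Z\rangle+\langle Z,\dot UZ\rangle$. Because $\chi$ is nondecreasing,
\begin{equation}
-\dot U\le\chi\zeta|\dot\kappa|\le\frac{|\dot\kappa|}{\kappa+\Delta^{-2}}\,(U+\Delta^{-2}).
\end{equation}
It follows that
\begin{equation}
-\dot{\mathcal E}\le\Big(\frac1\Delta+\frac{|\dot\kappa|}{\kappa+\Delta^{-2}}\Big)\mathcal E+2\norm J\sqrt{\mathcal E}.
\end{equation}
Integrating backwards from $\mathcal E(t)=0$ bounds the initial value:
\begin{equation}\label{eq:E0}
\mathcal E_0\le e\,(1+\mu^2\Delta^2)\Big(\int\dd t'\norm J\Big)^2 .
\end{equation}
If $\chi$ or $\kappa$ has jumps, approximate it by smooth monotonic functions. The solutions converge in energy by Duhamel's formula and dominated convergence, so Eq.~\eqref{eq:E0} still holds.

With $E=\sqrt{m^2-\nabla^2}$, the vacuum satisfies
\begin{equation}\label{eq:var}
\langle\hat X^\dagger\hat X+\hat X\hat X^\dagger\rangle=\langle Z,EZ\rangle+\langle\dot Z,E^{-1}\dot Z\rangle .
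\end{equation}
The first term is at most $\norm Z\norm{EZ}\le\Delta\mathcal E_0$. In the second, momenta above $1/\Delta$ contribute at most $\Delta\mathcal E_0$. The squared Fourier transform of $\dot Z$ is bounded by $C\lVert\dot Z\rVert_1^2\le C\Delta^n\mathcal E_0$, so the other momenta contribute at most
\begin{equation}
C\Delta^n\mathcal E_0\int_{|\bm k|<1/\Delta}\frac{\dd^nk}{E}\le C\mathcal L\Delta\,\mathcal E_0 .
\end{equation}
In the box the integral becomes a harmonic sum over $j<L/(\pi\Delta)$, with the same bound. This proves Eq.~\eqref{eq:Xbound}.

In a thermal state, both terms of Eq.~\eqref{eq:var} acquire a factor $\coth(\beta E/2)\le1+2/(\beta E)$. This adds at most $(2/\beta)(\norm Z^2+\lVert E^{-1}\dot Z\rVert^2)$. For $n\ge3$, the same splitting of momenta bounds it by $C\Delta^2\mathcal E_0/\beta$.

For the thick front of Sec.~\ref{sec:thick}, let $Z$ be the solution for $w=0$, with $Z$ and $J$ set to zero after time $t$. We have $\gamma(\xi)\ge\xi$, so $Z^\gamma$ also vanishes after time $t$. By Eq.~\eqref{eq:conformal}, it is the solution with source $\gamma'J^\gamma$. In the region $\{\xi\le0\}\cup\{v\le-R'\}$, the function $Z$ solves the free equation, so $Z=Z_1(v)+Z_2(\xi)$ there. This region contains the initial slice $t'=-R'-d$ and its image under $\xi\mapsto\gamma(\xi)$. On that slice, therefore, $Z^\gamma=Z_1(v)+Z_2(\gamma(\xi))$. Since $\gamma'^2\le\gamma'$, the derivative terms in $\mathcal E_0$ are no larger for $Z^\gamma$ than for $Z$. They also control $\Delta^{-2}\norm{Z^\gamma}^2$, by the Poincar\'e inequality on $K_{2\Delta}$. Hence Eq.~\eqref{eq:Xbound} holds with a different constant.

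\section{Decay of the trapped profiles}\label{app:bound}

The estimates here are one-dimensional forms of the standard Agmon and Paley--Wiener bounds. Let $\psi$ be one of the $\psi_i$, and write $k$ for its own wave number. This is enough, because $S_k$ decreases with $k$. First, $\sup\psi^2\le\norm\psi\norm{\psi'}\le k\le M$. For $x>0$, the eigenvalue equation gives
\begin{equation}\label{eq:ricc}
\psi'^2-(u-k^2)\psi^2=\int_x^\infty\dd x'\,u'\psi^2\ge0 .
\end{equation}
Beyond the turning point, $\psi\psi'$ increases to zero, so $|\psi|$ decreases. The integral in Eq.~\eqref{eq:ricc} is then at most $(M^2-u)\psi^2$. In that region, therefore,
\begin{equation}\label{eq:logder}
\sqrt{u-k^2}\,|\psi|\le-|\psi|'\le M|\psi| .
\end{equation}

Put $x_0=R-1/M$. The part of $S_k$ accumulated up to $x_0$ is at least $S_k-1\ge1$. This implies $\sqrt{u(x_0)-k^2}\ge1/R$ and
\begin{equation}
|\psi(x)|\le\sqrt M\,e^{1-S_k}e^{-(|x|-x_0)/R},\qquad|x|\ge x_0 .
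\end{equation}
For a trapped mode, the weight of $\psi$ in $|x|\ge x_0$ is thus at most $e^{-2}$. Hence $1/2\le\norm{\zeta_1\psi}^2\le2Rk$, which gives $\omega\ge k\ge1/(4R)$. Splitting the integrals at $|x|=x_0$ also gives $\norm\psi_1+\norm{\psi'}_1/M\le C\sqrt R$.

The residual of $\zeta_1\psi$ is $-\zeta_1''\psi-2\zeta_1'\psi'$. It is bounded by $CM^2|\psi(x_0)|$ and supported on a set of length $2/M$. Summing over the $n$ directions proves Eq.~\eqref{eq:hbound}.

As the solution of a linear equation with analytic coefficients, $\psi$ extends to the strip. Along vertical lines it obeys $\partial_s^2\psi(x+\ii s)=(k^2-u)\psi$, with $|k^2-u|\le4M^2$. Gr\"onwall's inequality gives
\begin{equation}
|\psi(x+\ii s)|\le\Big(|\psi(x)|+\frac{|\psi'(x)|}{2M}\Big)e^{2M|s|}.
\end{equation}
Shifting the contour of the Fourier integral then yields $|\tilde\psi(p)|\le C\sqrt R\,e^{-\epsilon(p-2M)}$.

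It remains to treat the discarded tail $\psi_{\rm out}=(1-\zeta_1)\psi$. Beyond $x_0$, $\psi''$ has a fixed sign, so $\int_{x_0}^\infty|\psi''|=|\psi'(x_0)|$. With Eq.~\eqref{eq:logder}, this gives $\norm{\psi_{\rm out}''}_1\le CM|\psi(x_0)|$. Hence $|\tilde\psi_{\rm out}(p)|\le CM^{3/2}e^{-S_k}/p^2$, which proves Eq.~\eqref{eq:ftbound}.

\section{Leakage through finite walls}\label{app:leak}

We first prove Eq.~\eqref{eq:leak} for $n=1$, absorbing $m^2$ into $\lambda$. Let $r=-g''+(u-\lambda)g$. If $\lambda\le0$, the Poincar\'e inequality gives $\norm r\ge(\pi/2\rho)^2\norm g$. If $\lambda>0$, define on $[0,\rho]$
\begin{equation}
\varpi^2=\bar u+\lambda+\rho^{-2},\qquad H^2=|g'|^2+\varpi^2|g|^2 .
\end{equation}
We have $g''+\varpi^2g=(u+\bar u+\rho^{-2})g-r$ and $2|g||g'|\le H^2/\varpi$. Since $\varpi$ is nondecreasing, it follows, in the sense of measures, that
\begin{equation}
-H'\le\frac{2\bar u+\rho^{-2}}{2\varpi}H+|r|\le\Big(\sqrt{\bar u}+\frac1{2\rho}\Big)H+|r| .
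\end{equation}
Now $H(\rho)=0$ and $\int_0^\rho\sqrt{\bar u}\le S+1$. Therefore $|g|\le\rho H\le\rho\,e^{S+3/2}\int_0^\rho|r|$. The same argument applies on $[-\rho,0]$, and so $\norm g\le\rho^2e^{S+3/2}\norm r$.

For a separable potential in $n\ge2$, diagonalize $-\nabla_\perp^2+U_\perp$ with the spectral theorem. This preserves the support in $x_1$ and only shifts $\lambda$. The one-dimensional bound is uniform in $\lambda$, so it carries over.

For general $0\le U_0\le M^2$ we use a standard Carleman argument, whose exponent $4/3$ is familiar from Meshkov's work~\cite{Meshkov}. Let $\varphi(x_1)$ have derivative $\varphi'=K(2+x_1/\rho)$, with $K^3=M^4\rho$, and set $g_\varphi=e^\varphi g$. The operator $e^\varphi(-\nabla^2-\lambda)e^{-\varphi}$ has symmetric part $D_+=-\nabla^2-\lambda-\varphi'^2$ and antisymmetric part $D_-=2\varphi'\partial_1+\varphi''$. Integration by parts gives
\begin{align}
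\norm{(D_++D_-)g_\varphi}^2&\ge2\Re\langle D_+g_\varphi,D_-g_\varphi\rangle\nonumber\\
&=4\int\dd^nx\,\varphi''\big(|\partial_1g_\varphi|^2+\varphi'^2|g_\varphi|^2\big)\nonumber\\
&\ge4M^4\norm{g_\varphi}^2 .
\end{align}
Restoring the potential leaves $\norm{e^\varphi(A-\lambda)g}\ge M^2\norm{e^\varphi g}$. The function $\varphi$ varies by $4(M\rho)^{4/3}$ across $K_\rho$, and $1\le M\rho\le MR+1$. This proves Eq.~\eqref{eq:leak} with $S$ replaced by $4(MR+1)^{4/3}$.

\begin{thebibliography}{99}
\bibitem{FV} C.~J. Fewster and R. Verch, Quantum fields and local measurements, Commun. Math. Phys. \textbf{378}, 851 (2020).
\bibitem{QFTPD} T.~R. Perche, J. Polo-G\'omez, B. de S.~L. Torres, and E. Mart\'in-Mart\'inez, Particle detectors from localized quantum field theories, Phys. Rev. D \textbf{109}, 045013 (2024).
\bibitem{Harvest} T.~R. Perche, J. Polo-G\'omez, B. de S.~L. Torres, and E. Mart\'in-Mart\'inez, Fully relativistic entanglement harvesting, arXiv:2310.18432.
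\bibitem{Ruep} M.~H. Ruep, Weakly coupled local particle detectors cannot harvest entanglement, arXiv:2103.13400.
\bibitem{Grimmer} D. Grimmer, B. de S.~L. Torres, and E. Mart\'in-Mart\'inez, Measurements in QFT: Weakly coupled local particle detectors and entanglement harvesting, arXiv:2108.02794.
\bibitem{Ragula} B. Ragula, B. de S.~L. Torres, E. Schnetter, and E. Mart\'in-Mart\'inez, Localizing quantum fields with time-dependent potentials, arXiv:2502.02643.
\bibitem{DG} N. Drago and C. G\'erard, On the adiabatic limit of Hadamard states, arXiv:1609.03080.
\bibitem{DelGrosso} N.~F. Del Grosso, F.~C. Lombardo, F.~D. Mazzitelli, and P.~I. Villar, A shortcut to adiabaticity in a cavity with a moving mirror, arXiv:2202.00745.
\bibitem{LM} F.~C. Lombardo and F.~D. Mazzitelli, Shortcuts to adiabaticity, unexciting backgrounds, and reflectionless potentials, arXiv:2601.11256.
\bibitem{ABS} K. Agarwal, R.~N. Bhatt, and S.~L. Sondhi, Fast preparation of critical ground states using superluminal fronts, Phys. Rev. Lett. \textbf{120}, 210604 (2018), arXiv:1710.09840.
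\bibitem{Mitra} P. Mitra, M. Ippoliti, R.~N. Bhatt, S.~L. Sondhi, and K. Agarwal, Cooling arbitrary near-critical systems using hyperbolic quenches, arXiv:1809.01681.
\bibitem{LKS} H. Leutwyler, J.~R. Klauder, and L. Streit, Quantum field theory on lightlike slabs, Nuovo Cimento A \textbf{66}, 536 (1970).
\bibitem{PPE} V. Pacheco-Pe\~na and N. Engheta, Antireflection temporal coatings, Optica \textbf{7}, 323 (2020).
\bibitem{AA} J. Anandan and Y. Aharonov, Geometry of quantum evolution, Phys. Rev. Lett. \textbf{65}, 1697 (1990).
\bibitem{Meshkov} V.~Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, Math. USSR Sb. \textbf{72}, 343 (1992).
\end{thebibliography}

\end{document}
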